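\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\II{\mathbb I}
\newcommand\VV{\mathbb V}
\newcommand\g{\mathfrak g}
\newcommand\gl{\mathfrak{gl}}
\newcommand\bL{\mathbf L}
\newcommand\bM{\mathbf M}
\newcommand\bS{\mathbf S}
\newcommand\bT{\mathbf T}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cC{\mathcal C}
\newcommand\cM{\mathcal M}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
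\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\title{The Littlewood--Richardson Rule at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the tensor product $\bM=\bL(\lambda)\otimes\bL(\mu)$ of two
arbitrary simple integrable highest weight $\gl(\infty)$-modules, whose Borel
subalgebras may be unrelated. We compute the multiplicity in $\bM$ of every
simple highest weight module, and we determine the socle filtration of $\bM$.
Unless $\lambda$ and $\mu$ satisfy an explicit asymptotic condition, the only
endomorphisms of $\bM$ are combinations of the identity and, when it exists,
the flip of the two factors. We also show that $\bM$ can have continuum many
simple constituents which are not highest weight modules. When one factor is an
arbitrary Fock module we decide exactly when this happens. These results extend
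the Pieri rule at infinity of Penkov and Zadunaisky.
\end{abstract}

\maketitle

\section{Introduction}

The tensor product of two simple finite-dimensional $\gl(n)$-modules is
semisimple, and the Littlewood--Richardson rule lists its summands. For
$\gl(\infty)=\varinjlim\gl(n)$ semisimplicity fails already for the product of
the two defining representations. A rule at infinity should therefore count the
simple constituents of a tensor product and also say how they are attached to
each other.

Penkov and Zadunaisky \cite{PZ} found such a rule in the Pieri case. They
tensor a simple integrable highest weight module $\bL(\lambda)$ with a
symmetric or exterior power of a defining representation, or with a Fock module
$\bigwedge^A\VV$ for which $A$ is ``$\mathbb J_\infty$-initial''. They find the
simple constituents and their linkage, prove that the product is semisimple or
indecomposable, and compute its socle and radical filtrations. Here we study
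$\bM=\bL(\lambda)\otimes\bL(\mu)$ for arbitrary integral weights $\lambda$ and
$\mu$. Both may be unbounded, and no Borel subalgebra need serve both factors.

Several other families of such products have been treated before. Penkov and
Styrkas \cite{PS} computed the socle filtrations of mixed tensor powers. Kwon
and Lee \cite{KL} did the same for tensor products of extremal weight modules of
type $A_{+\infty}$, the quantum analogues of simple tensor modules. Serganova
\cite{S} found the submodules of the product of a Fock module and a dual Fock
module. Wang \cite{W} used dual pairs to decompose the semisimple products of
positive level, and Kwon \cite{K} gave a Littlewood--Richardson rule for
extremal weight crystals. All these works concern bounded weights.

As in \cite{PZ}, we write $\bM$ as a union of finite-dimensional tensor
products and study the transition maps between their isotypic components. These
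components now have multiplicities. We handle them by placing $\bM$ in a
fermionic Fock space, where skew Howe duality turns a transition map into
multiplication by a decomposable vector.

Theorem A expresses the multiplicity of each $\bL(\nu)$ in $\bM$ as a limit of
Littlewood--Richardson coefficients, and gives conditions for the absence and
for the presence of further constituents. Theorem B describes $\End\bM$. In
particular, if one of the weights is bounded then $\bM$ is semisimple, or
indecomposable, or a twisted tensor square with two indecomposable summands.
Theorem C gives the socle filtration for all $\lambda$ and $\mu$. Theorem D
treats all Fock modules, and replaces the hypothesis of \cite{PZ} by a necessary
and sufficient condition. The questions we leave open are listed after these
statements.

Section 2 contains background, and section 3 contains the statements and some
examples. Transition maps are studied in section 4, endomorphisms in section 5,
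and highest weight subquotients in section 6. The proofs of the main theorems
are completed in section 7.

\section{Notation and Background}

\subsection{Integrable highest weight modules}
We work over $\CC$. Let $\II$ be a countably infinite set and let
$\g=\gl(\infty)$ be spanned by the matrix units $E_{ij}$, $i,j\in\II$. The
defining representations $\VV$ and $\VV_*$ have bases $e_i$ and $e_i^*$.
Weights are elements of $\ZZ^\II$. We write $\epsilon_i$ and $\epsilon_A$ for
the indicator functions of $\{i\}$ and of $A\subset\II$. The root lattice
consists of the finitely supported weights with sum zero. A
\emph{rearrangement} of a weight is obtained by permuting finitely many of its
entries. Borel subalgebras are splitting and contain all $E_{ii}$, so they
correspond to linear orders on $\II$. We put $a_+=\max(a,0)$.

The letters $X,Y,Z$ denote finite subsets of $\II$, and $\g_X$ is the span of
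the $E_{xy}$ with $x,y\in X$. Let $L_X(\lambda)$ be the simple
finite-dimensional $\g_X$-module with an extremal vector $v_\lambda$ of weight
$\lambda|_X$. These modules form a direct system with union $\bL(\lambda)$. The
$\bL(\lambda)$ are the simple integrable highest weight modules, and
$\bL(\lambda)\cong\bL(\lambda')$ exactly when $\lambda'$ is a rearrangement of
$\lambda$, see \cite[\S2.3]{PZ}. Constant weights give one-dimensional modules.
For distinct $z,z'\notin X$ the operator $E_{zz'}$ commutes with $\g_X$, so
\begin{equation}\label{eq:kill}
E_{zz'}L_X(\lambda)=0\qquad\text{if }\lambda_z\geq\lambda_{z'}.
\end{equation}

A \emph{constituent} of a module $\mathbf N$ is a simple subquotient $\bL$. Its
multiplicity $[\mathbf N:\bL]$ is the supremum of the number of layers
isomorphic to $\bL$ in a finite filtration of $\mathbf N$. It is additive in
short exact sequences. The socle filtration is indexed so that
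$\soc^{(0)}\mathbf N=0$.

\subsection{Skew Howe duality}
A \emph{Maya set} is a set $S\subset\ZZ$ which differs from $\ZZ_{\leq0}$ in
finitely many elements. Its \emph{charge} is
$\#(S\setminus\ZZ_{\leq0})-\#(\ZZ_{\leq0}\setminus S)$. The fermionic Fock space
$\cF$ has a basis $e_S$ indexed by Maya sets, and we write $|m\rangle$ for
$e_{\ZZ_{\leq m}}$. The tensor power $\cF^X$ has a basis of \emph{monomials}.
A monomial is a subset of $X\times\ZZ$ whose rows, indexed by $X$, are Maya
sets. In terms of creation and annihilation operators, put
\[
E_{xy}=\sum_{s\in\ZZ}\psi^*_{xs}\psi_{ys}\quad(x\neq y),\qquad
B_{st}=\sum_{x\in X}\psi^*_{xs}\psi_{xt},
\]
and let $E_{xx}$ act by the charge of row $x$. This gives commuting actions of
$\g_X$ and of the Lie algebra $\mathfrak a$ of finitary $\ZZ\times\ZZ$ matrices.
A \emph{singular vector} is a nonzero $\mathfrak a$-weight vector killed by the
\emph{raising operators} $B_{st}$, $s<t$. Skew Howe duality \cite{H} states that
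\begin{equation}\label{eq:howe}
\cF^X=\bigoplus_{\nu}L_X(\nu)\otimes V(\Lambda_\nu),\qquad
\Lambda_\nu(B_{ss})=\#\{x\in X\mid\nu_x\geq s\}.
\end{equation}
Here $\nu$ runs over $\ZZ^X$ modulo permutations, and $V(\Lambda)$ is the simple
$\mathfrak a$-module of highest weight $\Lambda$. The usual finite-dimensional
form of \eqref{eq:howe} concerns a \emph{window}, by which we mean the span of
the monomials whose rows lie between $\ZZ_{\leq-R}$ and $\ZZ_{\leq R}$. A window
is a module over $\g_X$ and $GL(2R)$, and \eqref{eq:howe} follows by letting $R$
grow.

By the Borel--Weil theorem, the projection
$V(\Lambda)\otimes V(\Lambda')\to V(\Lambda+\Lambda')$ multiplies sections of
line bundles on an irreducible variety. So it kills no nonzero pure tensor, and
we obtain the following.

\begin{lem}\label{lem:cartan}
Let $X\cap Z=\emptyset$. Suppose $v\in\cF^X$ and $v'\in\cF^Z$ have nonzero
components in the summands of \eqref{eq:howe} indexed by $\nu$ and $\nu'$. Then
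$v\otimes v'$ has a nonzero component in the summand of $\cF^{X\cup Z}$ indexed
by the concatenation of $\nu$ and $\nu'$.
\end{lem}

\section{Main statements}

Fix nonconstant weights $\lambda$ and $\mu$. We set
\[
\bM=\bL(\lambda)\otimes\bL(\mu),\quad M_X=L_X(\lambda)\otimes L_X(\mu),\quad
\Omega=v_\lambda\otimes v_\mu,\quad\kappa=\lambda+\mu.
\]

\subsection{Inversions, gaps and limit points}
A \emph{class} is a fibre of the map $i\mapsto(\lambda_i,\mu_i)$. A \emph{gap}
is an integer $m$ such that $\kappa^{-1}(m)$ is infinite, and $\cG$ is the set
of gaps.

\begin{defn}
An \emph{inversion} is a pair $\{i,j\}$ with
$(\lambda_i-\lambda_j)(\mu_i-\mu_j)<0$. Its \emph{interval} is the set of
integers between $\kappa_i$ and $\kappa_j$, inclusive. The inversion is
\emph{short} if its interval contains no gap.
\end{defn}

We say that the factors of $\bM$ are \emph{aligned} if they are highest weight
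modules for one Borel subalgebra. Equivalently, $\lambda$ and $\mu$ can be
rearranged so that there are no inversions.

Let $\Gamma$ be the set of limits, in the compact space
$(\ZZ\cup\{\pm\infty\})^2$, of sequences $(\lambda_{i_n},\mu_{i_n})$ with
distinct indices $i_n$. The \emph{corners} are the two points
$(\sup\lambda,\sup\mu)$ and $(\inf\lambda,\inf\mu)$. Rearranging $\lambda$ or
$\mu$ does not change $\bM$, $\cG$, $\Gamma$ or the corners.

\subsection{Types}
Every weight of $\bM$ differs from $\kappa$ by an element of the root lattice.
For $\nu$ with this property, define the \emph{type}
$\beta(\nu)\colon\ZZ\to\ZZ$ by
\[
\beta_m(\nu)=\sum_{i\in\II}\big((\nu_i-m)_+-(\kappa_i-m)_+\big).
\]
This function has finite support. If $\nu=\kappa$ outside $X$ then
\begin{equation}\label{eq:diff}
\beta_m(\nu)-\beta_{m+1}(\nu)
=\#\{x\in X\mid\nu_x>m\}-\#\{x\in X\mid\kappa_x>m\},
\end{equation}
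so the type determines $\nu$ up to rearrangement. For such $X$ let
$c^\nu_{\lambda\mu}(X)=[M_X:L_X(\nu)]$, an ordinary Littlewood--Richardson
coefficient.

Types are ordered pointwise. For $K\subset\ZZ$ we write $\beta\leq_K\beta'$ if
$\beta'-\beta$ is a sum, possibly empty, of indicator functions of finite
intervals which meet $K$. Finally, we put $h(\beta)=-\sum_{m\in\cG}\beta_m$.

\subsection{The statements}

\begin{thmA}
\begin{enumerate}
\item If $\nu-\kappa$ lies in the root lattice, then $c^\nu_{\lambda\mu}(X)$ is
weakly increasing in $X$ and
\[
[\bM:\bL(\nu)]=c^\nu_{\lambda\mu}:=\lim_X c^\nu_{\lambda\mu}(X)
\in\ZZ_{\geq0}\cup\{\infty\}.
\]
\item Suppose that, after finitely many indices are removed, no two elements of
finite classes form an inversion. Then every nonzero subquotient of $\bM$ has a
highest weight constituent. In particular, \textup{(i)} accounts for all
constituents of $\bM$.
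\item Suppose that no finite subset of $\ZZ$ meets the intervals of all short
inversions. Then $\bM$ has continuum many pairwise nonisomorphic constituents
which are not highest weight modules.
\end{enumerate}
\end{thmA}

Item (ii) applies if the factors are aligned, if both weights are bounded, or if
one factor is a tensor module, that is, has a finitely supported highest weight.

\begin{corA}
The module $\bM$ has finite length if and only if one of $\lambda,\mu$ is
constant outside a finite set and the other is bounded.
\end{corA}

If $\mu$ is a rearrangement of $\lambda$ up to adding a constant, we call $\bM$
a \emph{square}. It is then the tensor product of $\bL(\lambda)^{\otimes2}$ and
a one-dimensional module, and it carries the flip $\sigma$.

\begin{thmB}
Exactly one of the following holds.
\begin{enumerate}
\item Some point of $\Gamma$ is not a corner. Then $\bM$ is not semisimple. If
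$\bM$ is a square then $\End\bM=\CC\oplus\CC\sigma$, and otherwise
$\End\bM=\CC$.
\item All points of $\Gamma$ are corners and the factors are aligned. Then $\bM$
is semisimple.
\item All points of $\Gamma$ are corners and the factors are not aligned. Then
$\lambda$ and $\mu$ are both unbounded, $\soc\bM=0$, and $\End\bM$ is infinite
dimensional.
\end{enumerate}
\end{thmB}

\begin{thmC}
The socle of $\bM$ is nonzero if and only if the factors are aligned. In that
case the socle filtration is exhaustive. If $\lambda$ and $\mu$ are rearranged
to have no inversions, its layers are
\[
\soc^{(k+1)}\bM/\soc^{(k)}\bM\cong
\bigoplus_{h(\beta(\nu))=k}\bL(\nu)^{\oplus c^\nu_{\lambda\mu}},
\]
where $\nu$ is taken up to rearrangement.
\end{thmC}

Now let $\mu=\epsilon_A$, so that $\bL(\mu)=\bigwedge^A\VV$. A
\emph{configuration} is a set $C\subset\II$ with
$\#(C\setminus A)=\#(A\setminus C)<\infty$. We write
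$\beta(C)=\beta(\lambda+\epsilon_C)$.

\begin{thmD}
Let $\mu=\epsilon_A$, where $A$ is any nonempty proper subset of $\II$.
\begin{enumerate}
\item The highest weight constituents of $\bM$ are the modules
$\bL(\lambda+\epsilon_C)$ for configurations $C$. Each has multiplicity one.
\item Every submodule with the constituent $\bL(\lambda+\epsilon_C)$ also has
the constituent $\bL(\lambda+\epsilon_{C'})$ if and only if
$\beta(C)\leq_\cG\beta(C')$.
\item There are no other constituents if and only if some finite subset of $\ZZ$
meets the intervals of all short inversions. Otherwise there are continuum many.
\end{enumerate}
\end{thmD}

For the orders constructed in \cite[\S2.6]{PZ}, the hypothesis that $A$ is
$\mathbb J_\infty$-initial rules out short inversions altogether.

For general $\mu$ we have no exact criterion closing the distance between items
(ii) and (iii) of Theorem A. We do not decide when $\bM$ is decomposable in case
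(iii) of Theorem B, and we do not study radical filtrations.

\subsection{Examples}

\subsubsection{The adjoint representation}
For $\bM=\mathfrak{sl}(\infty)^{\otimes2}$ we have $\Gamma=\{(0,0)\}$ and
$\cG=\{0\}$. The socle has four simple summands, the next layer is
$\mathfrak{sl}(\infty)^{\oplus2}$, and the last is $\CC$. The symmetric and
exterior squares are indecomposable. So the exception for squares in Theorem B
is necessary.

\subsubsection{Unbounded weights}
If $\lambda$ is unbounded and $\mu=-\lambda$, then
$[\bM:\mathfrak{sl}(\infty)]=\infty$. Indeed, the multiplicity of the adjoint
representation in $M_X$ is $\#\lambda(X)-1$. Nevertheless $\End\bM=\CC$. Case
(iii) of Theorem B occurs for $\lambda=(1,2,3,4,\dots)$ and
$\mu=(2,1,4,3,\dots)$.

\subsubsection{The non-example of Penkov and Zadunaisky}
Let $\II=\ZZ_{>0}$, $\lambda_i=-i$ and $\mu=\epsilon_A$ with $A=2\ZZ_{>0}$. The
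theorems of \cite{PZ} do not cover this module. We find $\End\bM=\CC$ and
$\soc\bM=0$. The inversions $\{2k-1,2k\}$ are short, with intervals $\{1-2k\}$,
so Theorem A(iii) applies. Our proof of that item develops the construction of a
subquotient in \cite[\S\S3.4.7, 6.1.1]{PZ}. That subquotient is identified there
with $\bL(\lambda+\epsilon_{\II\setminus A})$. The identification cannot hold,
since $\epsilon_{\II\setminus A}-\epsilon_A$ is not in the root lattice.

\section{Transition maps}

\subsection{The Fock space model}
Call the parity of a column its \emph{colour}. Summing over the odd or over the
even columns in the definition of $E_{xy}$ gives an action of $\g_X\oplus\g_X$
on $\cF^X$, whose diagonal is the action of $\g_X$. Put
\[
S_i=\{2s-1\mid s\leq\lambda_i\}\cup\{2s\mid s\leq\mu_i\}.
\]
This Maya set has charge $\kappa_i$. The monomial $\bigotimes_{x\in X}e_{S_x}$
is extremal of weight $\lambda$ for the first copy of $\g_X$ and of weight $\mu$
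for the second. We identify it with $\Omega$, and identify $M_X$ with the
$(\g_X\oplus\g_X)$-module it generates. The inclusion $M_X\subset M_Y$ becomes
\begin{equation}\label{eq:incl}
v\longmapsto v\otimes\bigotimes_{z\in Y\setminus X}e_{S_z}.
\end{equation}
Every monomial occurring in $M_X$ has the same column sums as $\Omega$.

\subsection{Necessary conditions and diagonal maps}
If $\nu$ and $\kappa$ have the same sum over $X$, we extend $\nu|_X$ by $\kappa$
outside $X$ and call $\beta(\nu)$ the type of $L_X(\nu)$. Let $M_X[\beta]$ be
the isotypic component of $M_X$ of type $\beta$.

\begin{lem}\label{lem:necessary}
Let $X\subset Y$. Suppose a vector $v$ of an integrable module generates an
isotypic $\g_X$-module of type $\beta$, and $E_{zz}v=\kappa_zv$ for
$z\in Y\setminus X$. Then every type $\beta'$ in $U(\g_Y)v$ satisfies
$\beta\leq_{\kappa(Y\setminus X)}\beta'$.
\end{lem}

\begin{proof}
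By induction we may assume $Y=X\cup\{z\}$. Let $\beta=\beta(\nu)$ and
$\beta'=\beta(\nu')$. Since $L_Y(\nu')$ contains $L_X(\nu)$, the branching rule
gives
\[
\#\{y\in Y\mid\nu'_y>m\}-\#\{x\in X\mid\nu_x>m\}\in\{0,1\}.
\]
By \eqref{eq:diff}, the finitely supported function $\beta'-\beta$ increases
weakly up to $\kappa_z$ and decreases weakly from there on. It is thus a sum of
indicator functions of intervals containing $\kappa_z$.
\end{proof}

For an upward closed set $\mathcal U$ of types, let $\bM^{\mathcal U}$ be the sum
of all $M_X[\beta]$ with $\beta\in\mathcal U$. It is a submodule by Lemma
\ref{lem:necessary}. In particular we have submodules $\bM^{\geq\beta}$ and
$\bM^{>\beta}$.

\begin{prop}\label{prop:diagonal}
Let $\beta=\beta(\nu)$.
\begin{enumerate}
\item For $X\subset Y$ the projection $M_X[\beta]\to M_Y[\beta]$ is injective.
Moreover $\bM^{\mathcal U}\cap M_X=\bigoplus_{\gamma\in\mathcal U}M_X[\gamma]$.
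\item The module $\bM^{\geq\beta}/\bM^{>\beta}$ is a direct sum of
$\sup_Xc^\nu_{\lambda\mu}(X)$ copies of $\bL(\nu)$.
\item If $\bT\subset\bS\subset\bM$ and $\bS/\bT\cong\bL(\nu)$, then $v_\nu$
lifts to $\bS\cap M_X[\beta]$ for all large $X$.
\item A submodule $\bS$ has the constituent $\bL(\nu)$ if and only if
$\bS\cap M_X[\beta]\neq0$ for some, or equivalently all large, $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Injectivity follows from \eqref{eq:incl} and Lemma \ref{lem:cartan}. Let
$\gamma$ be minimal among the types of the nonzero components of $v\in M_X$. By
injectivity and Lemma \ref{lem:necessary}, $v$ has a nonzero component in every
$M_Y[\gamma]$, $Y\supset X$. So $v\in\bM^{\mathcal U}$ forces
$\gamma\in\mathcal U$. This proves (i).

The quotient in (ii) is now the increasing union of the $M_X[\beta]$. Any
nonzero vector of weight $\nu$ in it generates $L_X(\nu)$ for all large $X$, and
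hence generates $\bL(\nu)$. These vectors generate the quotient, and its
$\nu$-weight space has dimension $\sup_Xc^\nu_{\lambda\mu}(X)$.

For (iii), take any lift in $M_X$ and pass to its component of type $\beta$.
Item (iv) follows from the other three.
\end{proof}

\subsection{The case without inversions}

\begin{lem}\label{lem:gaps}
Suppose there are no inversions, and let $0\neq v\in M_X[\beta]$. Then
$\beta\leq0$. For every integer $l$ with $0\leq l\leq h(\beta)$, the vector $v$
has a nonzero component in some $M_Y[\beta']$ with $h(\beta')=l$.
\end{lem}

\begin{proof}
The sets $S_i$ are nested, so $S_i$ depends only on $\kappa_i$. Let
$\cG'=\cG\cap\supp\beta$. Choose a window size which accommodates the $S_i$ with
$i\in X$ or $\kappa_i\in\cG'$, and let $W\subset\cF^X$ be that window. We work
with $GL(2R)$-modules. After permuting the columns we may assume that these
$e_{S_i}$ equal $|\kappa_i\rangle$. Then $v$ has weight $\Lambda_\kappa$. It
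lies in an isotypic component of highest weight
$\Lambda_\kappa-\sum_m\beta_m\alpha_m$, where $\alpha_m$ is the root of
$B_{m,m+1}$. Hence $\beta\leq0$.

Raise $v$ towards a singular vector by operators $B_{m,m+1}$, and stop when $l$
of them with $m\in\cG'$ have been applied. Then apply operators with
$m\notin\cG'$ for as long as the result is nonzero. We get $w\neq0$, killed by
$B_{m,m+1}$ for $m\notin\cG'$, of weight $\Lambda_\kappa-\sum_m\beta'_m\alpha_m$
with $\beta\leq\beta'\leq0$ and $h(\beta')=l$.

Let $Z\subset\II\setminus X$ consist of $n$ elements of $\kappa^{-1}(m)$ for
each $m\in\cG'$. The singular vector $e=\bigotimes_{z\in Z}|\kappa_z\rangle$
generates a simple module $V(\Theta)$. As in \cite{PRV}, the presentation of
$V(\Theta)$ over the lowering operators identifies their coinvariants in
$W\otimes V(\Theta)$ with
\[
W\Big/\sum_mB_{m+1,m}^{\langle\Theta,\alpha_m\rangle+1}W,
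\]
where $w\otimes e$ corresponds to $w$. For large $n$ the denominator is
$\sum_{m\notin\cG'}B_{m+1,m}W$. It does not contain $w$, which is a highest
vector for the corresponding Levi subalgebra. Thus $w\otimes e$ has a nonzero
isotypic component whose highest weight is the weight of $w\otimes e$. Since
$w\otimes e$ is obtained from $v\otimes e$ by raising operators, $v\otimes e$
has a nonzero component there too. By \eqref{eq:howe} this is its component in
$M_{X\cup Z}[\beta']$.
\end{proof}

\subsection{Transition maps for Fock modules}\label{ss:fock}
In this subsection $\mu=\epsilon_A$. A configuration \emph{on $X$} is one which
agrees with $A$ outside $X$. By the Pieri rule $M_X$ is multiplicity free, and
its simple summands are the $M_X[C]:=M_X[\beta(C)]$ for configurations $C$ on
$X$.

A \emph{move} for $C$ is a pair $(j,i)$ with $j\in C$, $i\notin C$ and
$\lambda_j<\lambda_i$. It replaces the source $j$ by the target $i$, and adds to
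$\beta(C)$ the indicator function of its \emph{interval}
$(\lambda_j,\lambda_i]$. The move is \emph{long} if this interval contains a
gap, and \emph{short} otherwise. The moves for $A$ are the inversions, with the
same intervals.

The next lemma is close to results in \cite[\S4]{PZ}, and is an instance of the
product formulas for Wigner coefficients in \cite{BL}. We give a direct proof.

\begin{lem}\label{lem:move}
Let $Y=X\sqcup\{z\}$ and let $C$ be a configuration on $X$. Suppose $C'$ arises
from $C$ by a move $(j,i)$ in $Y$ whose interval contains $\kappa_z$. Then
$M_Y[C']\subset U(\g_Y)M_X[C]$.
\end{lem}

\begin{proof}
Order $Y$ by decreasing $\lambda$, listing the elements of $C$ first in each
fibre. Let $i$ be the first element outside $C$ in its fibre, and $j$ the last
element of $C$ in its fibre. Then $\nu=\lambda+\epsilon_C$ and
$\nu'=\lambda+\epsilon_{C'}$ are dominant. Label the elements from $i$ to $j$ by
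$0,\dots,N$. The hypothesis on $\kappa_z$ shows that $z$ gets a label $k$. Put
$a_y=E_{y-1,y}$ and $d_y=\nu'_{y-1}-\nu'_y$. Dominance of $\nu$ gives
$d_1,d_N>0$.

For $\tau\in\{0,1\}^{N-1}$ let $a_\tau$ be the product of $a_1,\dots,a_N$ in
which $a_y$ stands to the left of $a_{y+1}$ exactly when $\tau_y=1$. We look for
\[
P=\sum_\tau\prod_{y=1}^{N-1}p_y^{\tau_y}(1-p_y)^{1-\tau_y}\,a_\tau
\]
which kills the $\nu$-weight space of $\mathfrak n_X^-L_Y(\nu')$, where
$\mathfrak n_X^-\subset\g_X$ is spanned by the negative root vectors. That
weight space is spanned by vectors $E_{y,y-1}w$ with $y\neq k,k+1$ and, if
$0<k<N$, vectors $E_{k+1,k-1}w$. Set $\tau_0=p_0=0$ and $\tau_N=p_N=1$.
Commuting the lowering operator to the left gives
\begin{align*}
a_\tau E_{y,y-1}w&=(d_y+\tau_{y-1}+1-\tau_y)\,a'_\tau w,\\
a_\tau E_{k+1,k-1}w&=
\big(\tau_k(d_k+\tau_{k-1})-(1-\tau_k)(d_{k+1}+1-\tau_{k+1})\big)\,a''_\tau w.
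\end{align*}
Here $a'_\tau$ omits $a_y$, and $a''_\tau$ omits $a_k$ and $a_{k+1}$. Neither
depends on the entries of $\tau$ appearing in its coefficient. So it suffices to
solve
\[
p_y=p_{y-1}+d_y+1\quad(y\neq k,k+1),\qquad
p_k(d_k+p_{k-1})=(1-p_k)(d_{k+1}+1-p_{k+1}),
\]
the last equation being present only if $0<k<N$. The solution has $p_y\geq2$ for
$0<y<k$, $p_y\leq-1$ for $k<y<N$, and $0<p_k<1$ if $0<k<N$. Hence all
coefficients of $P$ are nonzero.

Exactly one $a_\tau$ acts nontrivially on $v_{\epsilon_C}$, namely the one with
$\tau_y=1$ precisely for $y\notin C$. So $P(v_\lambda\otimes v_{\epsilon_C})$ is
a nonzero multiple of $v_\lambda\otimes v_{\epsilon_{C'}}$. The projection
$\pi\colon M_Y\to L_Y(\nu')$ does not kill this vector, because
$v_\lambda\otimes L_Y(\mu)$ generates $M_Y$ over $\mathfrak n_Y^-$. On the other
hand $v_\lambda\otimes v_{\epsilon_C}$ has weight $\nu$, so it lies in
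$M_X[C]+\mathfrak n_X^-M_X$. Therefore $\pi(M_X[C])\neq0$.
\end{proof}

\begin{lem}\label{lem:moves}
Let $C$ be a configuration on $X\subset Y$.
\begin{enumerate}
\item If $\beta'$ is a type in $M_Y$ with $\beta(C)\leq_K\beta'$, then
$\beta'=\beta(C')$, where $C'$ arises from $C$ by pairwise disjoint moves in $Y$
whose intervals meet $K$.
\item Suppose $C'$ arises from $C$ by pairwise disjoint moves in $Y$, each of
which is long or has an endpoint outside $X$. If $Y$ contains a certain finite
set depending only on $X$, then $M_Y[C']\subset U(\g_Y)M_X[C]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In a decomposition of $\beta'-\beta(C)$, merge intervals $(a,b]$ and $(b,c]$
for as long as possible. Let $C''$ be a configuration on $Y$ of type $\beta'$.
The number of intervals with left end $a$ is now the number of elements that $C$
loses in $\lambda^{-1}(a)$ on passing to $C''$. Likewise right ends count gains.
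So we can choose distinct sources and targets.

(ii) Assume that $Y\setminus X$ has more than $2\#X$ elements in
$\kappa^{-1}(m)$ for every gap $m$ between $\min\lambda(X)$ and
$\max\lambda(X)$. For each of the at most $\#X/2$ moves inside $X$, choose
$z\in Y\setminus X$ with $\kappa_z$ in its interval. We can choose these
elements one after another so that they are distinct, and so that no move joins
one of them to another or to $X$. Adjoin them to $X$ one at a time, performing
the corresponding moves. Then adjoin the rest of $Y$, performing each remaining
move when its last endpoint $z$ arrives. For such an endpoint $\kappa_z$ equals
$\lambda_i$ or $\lambda_j+1$, and so lies in the interval. Each step involves at
most one move, and is covered by Lemma \ref{lem:move} or Proposition
\ref{prop:diagonal}(i).
\end{proof}

\section{Endomorphisms}

Let $T\in\End\bM$. We refer to the weights $(\xi,\eta)$ of $\g\oplus\g$ on $\bM$
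as \emph{bi-weights}. An \emph{extremal tensor} is a vector
$v_{\lambda'}\otimes v_{\mu'}$, where $\lambda'$ and $\mu'$ are rearrangements
of $\lambda$ and $\mu$. It spans its bi-weight space. Any statement about
$\Omega$ which we deduce from a hypothesis on $\Gamma$ holds for all extremal
tensors. Each $M_X$ is generated over $\g_X$ by one extremal tensor, the product
of a highest and a lowest vector.

\subsection{Particles and holes}
Fix $z\notin Y$. The \emph{particles} of a row $S$ are the elements of
$S\setminus S_z$, and its \emph{holes} are those of $S_z\setminus S$.

\begin{lem}\label{lem:particles}
Let $v\in M_Y$ be a weight vector with $Tv\in M_Y$. Suppose that, for each
$y\in Y$, every monomial of $v$ has exactly $n_y$ particles in row $y$. Then the
same holds for $Tv$. Moreover, no row of a monomial of $Tv$ has a particle and a
hole of the same colour.
\end{lem}

\begin{proof}
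By \eqref{eq:incl}, $E_{zy}^{n+1}$ kills a vector of $M_Y$ if and only if all
its monomials have at most $n$ particles in row $y$. So the monomials of $Tv$
have at most $n_y$ particles in row $y$. The total number of particles is
determined by the column sums, which are constant on $M_Y$. Hence equality holds
in every row.

Let $s\in S_z$ and $t\notin S_z$ have the same colour. Then $s<t$, so $B_{st}$
kills $\Omega$. It commutes with $\g_Y\oplus\g_Y$, and so it kills $M_Y$. Its
summand $\psi^*_{ys}\psi_{yt}$ lowers the number of particles in row $y$ only.
The vectors $\psi^*_{ys}\psi_{yt}Tv$ for different $y$ thus involve different
monomials, and each must vanish. This is the second assertion.
\end{proof}

Suppose $T\Omega\in M_Y$. By the lemma, a monomial of $T\Omega$ of bi-weight
$(\xi,\eta)$ has $(\xi_y-\lambda_z)_+$ odd and $(\eta_y-\mu_z)_+$ even particles
in row $y$, and
\begin{equation}\label{eq:count}
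(\xi_y-\lambda_z)_++(\eta_y-\mu_z)_+
=(\lambda_y-\lambda_z)_++(\mu_y-\mu_z)_+.
\end{equation}

\subsection{Limit points which are not corners}

\begin{prop}\label{prop:boundary}
If $\Gamma$ contains a point $(\sup\lambda,b)$ with $b<\sup\mu$, then $T$ is a
scalar.
\end{prop}

\begin{proof}
Choose an integer $b_0$ with $b\leq b_0<\sup\mu$, and let
$I=\{i\mid\mu_i>b_0\}$. Given $Y$ with $T\Omega\in M_Y$, there is $z\notin Y$
with $\lambda_z\geq\max\lambda(Y)$ and $\mu_z\leq b_0$. By \eqref{eq:count},
every bi-weight $(\xi,\eta)$ of $T\Omega$ has $\eta|_I=\mu|_I$. Let
$K\subset\bL(\mu)$ be the sum of the weight spaces with this property. We have
shown that $T(v_{\lambda'}\otimes v_\mu)\in\bL(\lambda)\otimes K$ for every
rearrangement $\lambda'$.

Take a Borel subalgebra $\mathfrak b$ for which $\mu$ is dominant. As $I$ is an
initial segment, $K$ is $\mathfrak b$-stable and is killed by $E_{ij}$ for
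$i\in I$, $j\notin I$. The vectors $v_{\lambda'}\otimes v_\mu$ generate
$\bL(\lambda)\otimes v_\mu$ over $\mathfrak b$. Hence
\[
T(v\otimes v_\mu)=\sum_r\theta_r(v)\otimes k_r\qquad(v\in\bL(\lambda)),
\]
where the $k_r$ form a weight basis of $K$. If $k_r$ has weight $\mu-\delta$,
then $\theta_r$ has weight $\delta$ and $\delta|_I=0$. Also $\theta_r$ commutes
with $E_{ij}$ for $i\in I$, $j\notin I$.

Suppose $\delta\neq0$. Choose $j$ with $\delta_j>0$ and any $i\in I$. For the
$\mathfrak{sl}(2)$ with raising operator $E_{ij}$, the operator $\theta_r$ has
negative weight. It sends a lowest vector of weight $-n$ to a vector of weight
less than $-n$ killed by $E_{ij}^{n+1}$, and such a vector is zero. Thus
$\theta_r=0$. It follows that $T\Omega\in\CC\Omega$. So every extremal tensor is
an eigenvector, and $T$ is scalar on each $M_X$.
\end{proof}

\begin{prop}\label{prop:interior}
Suppose $(a,b)\in\Gamma$ with $\inf\lambda<a<\sup\lambda$ and
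$\inf\mu<b<\sup\mu$. Then $T$ is a scalar, or $\bM$ is a square and
$T\in\CC\oplus\CC\sigma$.
\end{prop}

\begin{proof}
Subtracting constants, we assume $(a,b)=(0,0)$. The class of $(0,0)$ is
infinite, and we count particles and holes relative to its Maya set
$\ZZ_{\leq0}$. Choose $Y$ such that $T\Omega\in M_Y$ and such that both
$\lambda$ and $\mu$ take positive and negative values on $Y$. Fix a monomial of
$T\Omega$, of bi-weight $(\xi,\eta)$. By Lemma \ref{lem:particles}, each of its
rows has as many particles and as many holes as that row of $\Omega$.

We first move all particles and holes to separate rows. For $y\in Y$ choose sets
$P_y$ and $H_y$, whose sizes are the numbers of particles and of holes in row
$y$. Take them pairwise disjoint, in the class of $(0,0)$ and outside $Y$. Put
\[
E=\prod_{y\in Y}\ \prod_{x\in P_y}E_{xy}\prod_{x\in H_y}E_{yx}.
\]
Applied to a monomial of $\Omega$ or $T\Omega$, the operator $E$ gives the
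signed sum of all ways to distribute the particles and holes of each row $y$
over $P_y$ and $H_y$, one to a row. Different monomials give different terms.
Let $\mathbf m$ be a term coming from our fixed monomial. It occurs in
$TE\Omega$, and hence in $Tv$ for some bi-weight component $v$ of $E\Omega$.
Every row in a set $P_y$ or $H_y$ now has an \emph{old} colour, read from $v$,
and a \emph{new} colour, read from $\mathbf m$.

We claim that a particle row $x$ and a hole row $x'$ with different old colours
have different new colours. Apply to $v$ the operator $E_{x'x}$ from the copy of
$\g$ which has the colour of the hole. This transfers the hole to row $x$. The
result $\tilde v\in\bM$ satisfies $E_{xx'}\tilde v=v$. Lemma
\ref{lem:particles} applies to $\tilde v$, after enlarging the set of rows. So
in each monomial of $T\tilde v$, row $x'$ is $\ZZ_{\leq0}$ and row $x$ has one
particle and one hole, of different colours. Applying $E_{xx'}$ proves the
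claim.

Among the old colours there are particles and holes of both parities. By the
claim, the odd particles and even holes all keep their colours or all change
them. The same holds for the even particles and odd holes. The number of odd
particles is fixed by the column sums, so if one of these two groups keeps its
colours then so does the other. Thus $(\xi,\eta)$ agrees on $Y$ with
$(\lambda,\mu)$ or with $(\mu,\lambda)$. As $Y$ may be arbitrarily large,
$(\xi,\eta)$ equals one of these two bi-weights.

If $(\mu,\lambda)$ is a bi-weight of $\bM$, then each of $\lambda$ and $\mu$ is
a weight of the module defined by the other. They are then rearrangements of
each other, $\bM$ is a square, and this bi-weight space is $\CC\sigma\Omega$.
Hence $T\Omega\in\CC\Omega$, or $\bM$ is a square and
$T\Omega\in\CC\Omega+\CC\sigma\Omega$. We conclude by applying this to an
extremal generator of each $M_X$.
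\end{proof}

\subsection{Limit points which are corners}

\begin{prop}\label{prop:corner}
Suppose all points of $\Gamma$ are corners. If $\lambda_i>\lambda_j$ and
$\mu_i<\mu_j$, there is $T\in\End\bM$ such that $T\Omega$ has a nonzero component
of bi-weight $(\lambda-\epsilon_i+\epsilon_j,\mu+\epsilon_i-\epsilon_j)$.
\end{prop}

\begin{proof}
Put $\lambda'=\lambda-\epsilon_i$ and $\mu'=\mu+\epsilon_i$. Only the fibres of
$\lambda$ over its maximum and minimum can be infinite. So $\II$ has an order
with finite intervals for which $\lambda$ and $\lambda'$ are dominant. For each
finite interval $X\ni i$ the Pieri rule gives unique homomorphisms
\[
L_X(\lambda)\otimes(\CC^X)^*\to L_X(\lambda'),\qquad
L_X(\lambda')\otimes\CC^X\to L_X(\lambda)
\]
with $v_\lambda\otimes e_i^*\mapsto v_{\lambda'}$ and
$v_{\lambda'}\otimes e_i\mapsto v_\lambda$. Since $X$ is an interval,
$L_X(\lambda)$ is the sum of the weight spaces of $\bL(\lambda)$ whose weights
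agree with $\lambda$ outside $X$, and likewise for $\lambda'$. The homomorphisms
are therefore compatible as $X$ grows. They define
$\phi\colon\bL(\lambda)\otimes\VV_*\to\bL(\lambda')$ and
$\phi'\colon\bL(\lambda')\otimes\VV\to\bL(\lambda)$. Using a second order we get
$\chi\colon\bL(\mu)\otimes\VV\to\bL(\mu')$ and
$\chi'\colon\bL(\mu')\otimes\VV_*\to\bL(\mu)$, normalized in the same way.

Let a subscript $k$ denote evaluation at $e_k$ or $e_k^*$. By weights, on a
fixed vector $\phi_k$ and $\chi'_k$ vanish when $k$ is late enough in the
respective order, while $\phi'_k$ and $\chi_k$ vanish when $k$ is early enough.
By the hypothesis on $\Gamma$, all but finitely many $k$ are early in both
orders or late in both. Hence both sums in
\[
T=\Big(\sum_l\phi'_l\otimes\chi'_l\Big)\Big(\sum_k\phi_k\otimes\chi_k\Big)
\]
are finite on each vector, and they define $\g$-homomorphisms. The required
component of $T\Omega$ is $\phi'_jv_{\lambda'}\otimes\chi'_jv_{\mu'}$. It is
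nonzero because $E_{ij}\phi'_jv_{\lambda'}=v_\lambda$ and
$E_{ji}\chi'_jv_{\mu'}=-v_\mu$.
\end{proof}

\section{Highest weight subquotients}\label{sec:hw}

Throughout this section we assume the hypothesis of Theorem A(ii) and fix
submodules $\bT\subsetneq\bS$ of $\bM$. Choose $X$ containing the removed
indices, with $\bS\cap M_X\neq\bT\cap M_X$. Rearrange $\mu$ on $X$ so that
$\Omega$ generates $M_X$. Every simple summand of $M_X$ then has the weight
$\kappa$. So there is $v\in\bS\cap M_X$ of weight $\kappa$ whose image $u$ in
$\bS/\bT$ is nonzero. Let $\cC$ be the set of indices outside $X$ which lie in
finite classes. The points $(\lambda_z,\mu_z)$, $z\in\cC$, form a chain in
$\ZZ^2$.

\subsection{Infinite classes}
For $Y\supset X$ put
\[
Q_Y=\{f(u)\mid f\in\Hom_{\g_Y}(\bS/\bT,\cF^Y)\}.
\]
By \eqref{eq:howe} this is a finite direct sum of modules $V(\Lambda_\nu)$,
where $L_Y(\nu)$ runs over the summands of $U(\g_Y)u$. Its vectors have row
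charges $\kappa$ and satisfy all $\g_Y$-relations satisfied by $u$. For
$Y\subset Y'$, contraction with any functional on $\cF^{Y'\setminus Y}$ maps
$Q_{Y'}$ to $Q_Y$.

For $X\subset Y\subset X\cup\cC$, let $D_Y$ be the space of $w\in Q_Y$ such that
\begin{equation}\label{eq:freeze}
w\otimes\bigotimes_{z\in Z}|\kappa_z\rangle\in Q_{Y\cup Z}
\end{equation}
for all $Z\subset\II\setminus(X\cup\cC)$. These spaces are stable under the
$B_{st}$ with $s\leq t$, and contraction maps $D_{Y'}$ to $D_Y$.

\begin{lem}\label{lem:freeze}
Each $D_Y$ contains a singular vector.
\end{lem}

\begin{proof}
For fixed $Z$ the solutions of \eqref{eq:freeze} form a subspace stable under
the $B_{st}$, $s\leq t$, and this subspace decreases as $Z$ grows. The singular
vectors of $Q_Y$ span a finite-dimensional space. So it suffices to find a
nonzero solution for each $Z$.

Let $c_1,\dots,c_r$ be the classes meeting $Z$, all of which are infinite, and
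let $m_1,\dots,m_r$ be their values of $\kappa$. Let $Z_n$ consist of the first
$n$ elements of each $c_k\setminus X$, in a fixed enumeration. The weights
$\lambda,\mu$ are bounded on $Y\cup\bigcup_nZ_n$. So a single window size $R$
accommodates the singular vectors of all $Q_{Y\cup Z_n}$. Let $Q^{(n)}\neq0$ be
the intersection of $Q_{Y\cup Z_n}$ with the window, and let $W$ be the window
in $\cF^Y$. By \eqref{eq:kill} and Howe duality,
\[
Q^{(n)}\subset W\otimes\mathcal R_n^*,\qquad
\mathcal R_n^*=\bigotimes_kV(n\omega_{m_k}),
\]
where $V(n\omega_m)$ is the $GL(2R)$-module generated by
$|m\rangle^{\otimes n}$. The algebra $\mathcal R=\bigoplus_n\mathcal R_n$ is the
homogeneous coordinate ring of a product of Grassmannians.

By the contraction property, the annihilators of the $Q^{(n)}$ form a graded
submodule of $W^*\otimes\mathcal R$. The quotient is nonzero in every degree, so
it defines a nonzero equivariant coherent sheaf. By Borel's fixed point theorem
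its support contains the point $(|m_1\rangle,\dots,|m_r\rangle)$. A nonzero
functional on the fibre at this point is a nonzero $w\in W$ which satisfies
\eqref{eq:freeze} for every $Z_n$, and hence for $Z$.
\end{proof}

\subsection{Finite classes}
The \emph{flux} at $m$ of a Maya set $S$ of charge $c$ is
$\#(S\cap\ZZ_{>m})-(c-m)_+$, a nonnegative integer. The flux of a monomial is
the sum of the fluxes of its rows. On $Q_Y$ it depends only on the
$\mathfrak a$-weight, and a singular vector of weight $\Lambda_\nu$ has flux
$\beta(\nu)$. Neither raising operators nor contractions with monomials increase
the flux.

\begin{prop}\label{prop:bounded}
There is a finitely supported $\beta\geq0$ such that $U(\g_Y)u$ contains a type
at most $\beta$ for a cofinal family of sets $Y$.
\end{prop}

\begin{proof}
If $\cC$ is finite, apply Lemma \ref{lem:freeze} to $X\cup\cC$. Otherwise put
$Y_n=X\cup\{z\in\cC\mid|\kappa_z|\leq n\}$, a finite set, and $D_n=D_{Y_n}$.

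We first bound the types in $M_{Y_n}$ uniformly. Given $m$, choose
$(a,b)\in\ZZ^2$ with $a+b=m$ which is comparable with all $(\lambda_z,\mu_z)$,
$z\in\cC$. If $L_{Y_n}(\nu)\subset M_{Y_n}$, then $\nu$ is a sum of weights of
the two factors, so by convexity
\[
\beta_m(\nu)\leq\sum_{y\in Y_n}
\big((\lambda_y-a)_++(\mu_y-b)_+-(\kappa_y-m)_+\big).
\]
The terms with $y\in\cC$ vanish. For a fixed $c\in\cC$, a term with $y\in X$ is
at most $|\lambda_y-\lambda_c|+|\mu_y-\mu_c|$. So $\beta_m(\nu)\leq k$ for a
constant $k$ independent of $m$ and $n$.

Consider the functions $\beta\colon\ZZ\to\{0,\dots,k\}$ such that every $D_n$
has a singular vector of flux at most $\beta$. They form a nonempty set by Lemma
\ref{lem:freeze}. The set is compact, since each $D_n$ has finitely many
singular weights. Let $\beta$ be a minimal element. By minimality, contraction
and raising we have:
\begin{itemize}
\item[$(*)$] for each $m$ and all large $n$, a nonzero $\mathfrak a$-weight
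vector of $D_n$ with flux at most $\beta$ has flux exactly $\beta_m$ at $m$.
\end{itemize}
In view of \eqref{eq:freeze}, it remains to show that $\beta$ has finite
support. We prove that $\beta_m=0$ for $m\gg0$. The case $m\ll0$ follows on
replacing $(\lambda,\mu)$ by $(-\lambda,-\mu)$ and each Maya set $S$ by
$1-(\ZZ\setminus S)$.

Let $m_0$ bound the absolute values of the entries of all $\g_X$-weights of
$M_X$. Choose $n_0\geq m_0$ large enough for $(*)$ with $m=m_0$. Let $n$ be
large, and let $w\in D_n$ be singular of weight $\Lambda_\nu$ and flux at most
$\beta$. If $\kappa\leq n_0$ on $\cC$, then $\beta_{n_0}(\nu)\leq k$ forces
$\beta_m(\nu)=0$ for $m\geq n_0+k$, and $(*)$ finishes the proof.

Otherwise let $n_1$ be the least value of $\kappa$ on $\cC$ which exceeds $n_0$,
and put $Z=\{z\in Y_n\mid\kappa_z\geq n_1\}$. In every monomial of $w$ the rows
in $Z$ have flux zero at $m_0$, since otherwise contraction to $D_{n_0}$ would
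contradict $(*)$. Thus these rows contain $\ZZ_{\leq m_0}$.

The contractions of $w$ to $Q_X$ form a space stable under the $B_{st}$,
$s\leq t$. This space contains a singular vector, whose monomials have no
entries in columns above $m_0$. Contract the rows of $w$ in $X$ with one of
these monomials. Then contract the columns $\ZZ_{\leq m_0}$ of the remaining
rows with a monomial which gives a nonzero result. We obtain
\[
0\neq t\in\textstyle\bigwedge\big(\CC^{Y_n\setminus X}\otimes
\CC^{(\ZZ_{>m_0})}\big).
\]
This vector is singular for the columns above $m_0$, and has the same sums in
these columns as $w$. By Howe duality it lies in a simple
$\g_{Y_n\setminus X}$-module whose highest weight is the partition with parts
$(\nu_y-m_0)_+$.

Order $Y_n\setminus X$ by decreasing $\kappa$, so that $Z$ is an initial
segment. If $z\in Z$ precedes $y$, then $E_{zy}w=0$ by \eqref{eq:kill}. Since
row $z$ contains $\ZZ_{\leq m_0}$, only the columns above $m_0$ contribute, and
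$E_{zy}t=0$. So the highest weight agrees on $Z$ with the weight
$(\kappa_z-m_0)_{z\in Z}$ of $t$. Hence the $\#Z$ largest entries of $\nu$ on
$Y_n$ are the $\kappa_z$, $z\in Z$, and the others are at most $n_1$. This gives
$\beta_m(\nu)=0$ for $m\geq n_1$. As $n_1$ is independent of $n$, property $(*)$
gives $\beta_m=0$ for $m\geq n_1$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem A]
(i) Monotonicity is Proposition \ref{prop:diagonal}(i). Let $\beta=\beta(\nu)$.
By items (i) and (iii) of that proposition, $\bL(\nu)$ is a constituent of
neither $\bM^{>\beta}$ nor $\bM/\bM^{\geq\beta}$. Item (ii) now gives the
multiplicity.

(ii) We use the notation of section \ref{sec:hw}. All types in $U(\g_Y)u$ are
nonnegative, by Lemma \ref{lem:necessary} applied to $\emptyset\subset Y$. So
only finitely many of them lie below the function $\beta$ of Proposition
\ref{prop:bounded}. Among these, let $\gamma$ be minimal with the property of
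occurring for a cofinal family of $Y$. Choose $Y_0\supset X$ such that no
smaller type occurs for $Y\supset Y_0$, and let $v'\in\bS$ be the component of
$v$ in $M_{Y_0}[\gamma]$. By Lemma \ref{lem:necessary}, for $Y\supset Y_0$ the
images of $v$ and $v'$ in $\bS/\bT$ have the same $\g_Y$-component of type
$\gamma$. It is nonzero for cofinally many $Y$, so
$v'\notin\bT+\bM^{>\gamma}$. The image of $U(\g)v'$ in
$\bM/(\bT+\bM^{>\gamma})$ is thus a nonzero subquotient of both $\bS/\bT$ and
$\bM^{\geq\gamma}/\bM^{>\gamma}$. Now apply Proposition
\ref{prop:diagonal}(ii).

(iii) Choose recursively short inversions $\{i_k,j_k\}$, $k\geq1$, whose
intervals $J_k$ are pairwise disjoint and nonadjacent. The sets
$\kappa^{-1}(J_k)$ are finite. Take an exhaustion $(X_n)$ of $\II$ such that
$X_n$ contains $\kappa^{-1}(J_k)$ for $k\leq n$ and is disjoint from it for
$k>n$. Given an infinite set $K\subset\ZZ_{>0}$, let $\beta^n$ be the sum of the
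indicator functions of the $J_k$ with $k\in K$, $k\leq n$.

The vector $\Omega$ generates $M_{\{i_k,j_k\}}$. By the Clebsch--Gordan rule,
one type in this module is the indicator function of $J_k$. Types add under
concatenation, so by Lemma \ref{lem:cartan} the vector $\Omega$ has a nonzero
component in $M_{X_n}[\beta^n]$. Let $N_n$ be the sum of the isotypic components
of $U(\g_{X_n})\Omega$ of types other than $\beta^n$. Then $\Omega\notin N_n$.

We claim that $N_n\subset N_{n+1}$. Suppose a component of type $\beta$ of
$U(\g_{X_n})\Omega$ projects nontrivially to $M_{X_{n+1}}[\beta^{n+1}]$. By
Lemma \ref{lem:necessary},
\[
0\leq_{\kappa(X_n)}\beta\leq_{\kappa(X_{n+1}\setminus X_n)}\beta^{n+1}.
\]
Each interval involved lies in a single $J_k$. We must have $k\leq n$ for the
first inequality and $k=n+1$ for the second. So $\beta=\beta^n$, as claimed.

The module $U(\g)\Omega/\bigcup_nN_n$ is nonzero and cyclic, so it has a simple
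quotient. For large $n$, each nonzero vector of this quotient generates an
isotypic $\g_{X_n}$-module of type $\beta^n$. Hence the quotient determines $K$.
It is not a highest weight module, since in $\bL(\nu)$ these types are
eventually constant.
\end{proof}

\begin{proof}[Proof of Corollary A]
The length of $\bM$ is at most the supremum of the lengths of the $M_X$. Suppose
$\mu$ is constant outside a finite set. Up to a twist, $L_X(\mu)$ embeds in a
tensor product of a bounded number of copies of $\CC^X$ and its dual. If
$\lambda$ is bounded, the Pieri rule then bounds the length of $M_X$.

Conversely, $\bL(\lambda+\mu')$ is a constituent for every rearrangement $\mu'$
of $\mu$, by Theorem A(i) for the pair $\lambda,\mu'$ with $X=\emptyset$. Its
isomorphism class determines
$\sum_i\big((\lambda_i+\mu'_i)^2-\kappa_i^2\big)=2\sum_i\lambda_i(\mu'_i-\mu_i)$.
If one weight is unbounded, single transpositions give infinitely many values of
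this sum. If both are bounded and neither is constant outside a finite set,
there are two infinite classes which differ in both coordinates. Disjoint
transpositions between them again give infinitely many values.
\end{proof}

We prove Theorem C next, since it is used for Theorem B.

\begin{proof}[Proof of Theorem C]
A simple submodule of $\bM$ meets some $M_X[\beta]$, so it is a highest weight
module by Proposition \ref{prop:diagonal}(iv). Let $s$ be its highest vector for
a Borel subalgebra $\mathfrak b$. The smallest subspaces $P\subset\bL(\lambda)$
and $P'\subset\bL(\mu)$ with $s\in P\otimes P'$ are finite dimensional and
$\mathfrak b$-stable. Both contain $\mathfrak b$-highest vectors, so the factors
are aligned.

Now assume there are no inversions. All types are nonpositive by Lemma
\ref{lem:gaps}. The submodules $F_k=\bM^{\{h\leq k\}}$ therefore form an
exhaustive filtration with $F_{-1}=0$.

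We show that $F_k/F_{k-1}$ is semisimple. Let $v\in M_X[\beta]$ with
$h(\beta)=k$. Choose $X'\supset X$ containing the finite set
$\kappa^{-1}(\supp\beta\setminus\cG)$. Then $v$ is a sum of vectors
$v'\in M_{X'}[\beta']$ with $\beta\leq\beta'\leq0$. Let $\beta''$ be a type in
$U(\g_Y)v'$, where $Y\supset X'$. The difference $\beta''-\beta'$ is supported
in $\supp\beta$, so Lemma \ref{lem:necessary} gives $\beta'\leq_\cG\beta''$.
Thus $\beta''=\beta'$ or $h(\beta'')<k$. Modulo $F_{k-1}$, the module
$U(\g_Y)v'$ is then isotypic of type $\beta'$ for every $Y\supset X'$. As in
Proposition \ref{prop:diagonal}(ii), $U(\g)v'$ is semisimple modulo $F_{k-1}$,
with summands of type $\beta'$. Proposition \ref{prop:diagonal} and Theorem A(i)
identify $F_k/F_{k-1}$ with the direct sum in the statement.

Finally let $\bS\supsetneq F_{k-1}$ be a submodule. It meets some $M_X[\beta]$
with $h(\beta)\geq k$. By Lemma \ref{lem:gaps} it meets some $M_Y[\beta']$ with
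$h(\beta')=k$. So every nonzero submodule of $\bM/F_{k-1}$ meets
$F_k/F_{k-1}$, and the latter is the socle. By induction
$F_k=\soc^{(k+1)}\bM$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(i) We may interchange the factors, and we may replace $(\lambda,\mu)$ by
$(-\lambda,-\mu)$ using the automorphism $E_{ij}\mapsto-E_{ji}$. A point of
$\Gamma$ which is not a corner is then covered by Proposition
\ref{prop:boundary} or \ref{prop:interior}. This gives $\End\bM$.

If $\bM$ were semisimple, its length would be at most $\dim\End\bM$. By Theorem
A(i) its length is at least that of any $M_X$, and $M_X$ is reducible for large
$X$. This settles the case where $\bM$ is not a square. For a square we may take
$\mu=\lambda$. A point of $\Gamma$ which is not a corner then forces $\lambda$
to take at least three values. For large $X$, ordered so that $\lambda$ is
dominant, $M_X$ has the highest weights $2\lambda$ and $2\lambda-\alpha$ for at
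least two simple roots $\alpha$. So its length is at least three.

(ii) Rearrange so that there are no inversions. Each nonempty fibre of $\kappa$
is then a class, and each infinite class gives a point of $\Gamma$. So a gap $m$
is the maximum or the minimum of $\kappa$. The entries of any weight $\nu$ of
$\bM$ lie between $\inf\kappa$ and $\sup\kappa$, whence $\beta_m(\nu)=0$. Thus
$h$ vanishes on all types in $\bM$, and Theorem C applies.

(iii) The socle vanishes by Theorem C. Exchanging $\mu_i$ and $\mu_j$ for an
inversion $\{i,j\}$ lowers the number of inversions, if that number is finite.
As the factors are not aligned, there are infinitely many inversions. Each
$T\Omega$ has finitely many bi-weights, so $\End\bM$ is infinite dimensional by
Proposition \ref{prop:corner}.

It remains to see that the weights are unbounded. For fixed $i$, the points
incomparable with $(\lambda_i,\mu_i)$ form a compact set containing no corner.
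So $i$ lies in finitely many inversions. Suppose $\mu$ is bounded, and choose an
integer $c$ with $\inf\lambda\leq c<\sup\lambda$. All but finitely many $i$
satisfy either $\mu_i=\max\mu$ and $\lambda_i>c$, or $\mu_i=\min\mu$ and
$\lambda_i\leq c$. There are no inversions among these indices. So there are
finitely many in total, a contradiction. The same argument applies to $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Item (i) follows from Theorem A(i) and the Pieri rule.

(ii) Sufficiency follows from Lemma \ref{lem:moves} and Proposition
\ref{prop:diagonal}(iv). For necessity, let $C$ be a configuration on $X$, and
enlarge $X$ to contain $\kappa^{-1}(m)$ for all
$m\in\supp(\beta(C')-\beta(C))\setminus\cG$. If $U(\g)M_X[C]$ has the
constituent $\bL(\lambda+\epsilon_{C'})$, then $\beta(C')$ is a type in
$U(\g_Y)M_X[C]$ for large $Y$. Lemma \ref{lem:necessary} now gives
$\beta(C)\leq_\cG\beta(C')$.

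(iii) By Theorem A(iii) we only need to treat the case where a finite set meets
the intervals of all short inversions. Given $\bT\subsetneq\bS$, we find a
highest weight constituent of $\bS/\bT$. Choose $X$ with
$\bS\cap M_X\neq\bT\cap M_X$ such that, for some $m_0$,
\[
\kappa^{-1}\big([-m_0,m_0]\setminus\cG\big)\subset X
\subset\kappa^{-1}\big([-m_0,m_0]\big).
\]
Choose a configuration $C$ on $X$ such that $M_X[C]$ lies in $\bS$ but not in
$\bT$. Since $C$ and $A$ differ in finitely many elements, some finite set $F$
meets the intervals of all short moves for $C$. Attach each short move to one
point of $F$ in its interval.

Let $(Y_n)$ be an exhaustion of $\II$ by sets containing $X$. Some summand
$M_{Y_n}[C_n]$ of $U(\g_{Y_n})M_X[C]$ is not in $\bT$. By Lemmas
\ref{lem:necessary} and \ref{lem:moves}(i), we may assume that $C_n$ arises from
$C$ by a set $\cM_n$ of disjoint moves whose intervals meet
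$\kappa(Y_n\setminus X)$. By the choice of $X$, each short move in $\cM_n$ has
an endpoint outside $X$.

Pass to a subsequence with two properties. First, each move belongs to almost
all $\cM_n$ or to finitely many of them. Second, for each $m\in F$ the number of
moves in $\cM_n$ attached to $m$ is bounded or tends to infinity. Let $\cM$ be
the set of short moves which belong to almost all $\cM_n$ and are attached to a
point of the bounded kind. It is a finite set of disjoint moves. Let $C'$ be the
result of applying them to $C$. By Lemma \ref{lem:moves}(ii) we have
$M_Y[C']\subset\bS$ for all large $Y$.

Fix such a $Y$ and let $n$ be large. The moves in $\cM_n\setminus\cM$ lead from
$C'$ to $C_n$. Any short one which lies inside $Y$ belongs to almost all
$\cM_n$, and so is attached to a point $m$ of the unbounded kind. Since at most
$\#Y$ moves of $\cM_n$ meet $Y$, we can match it with its own move in $\cM_n$
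which is attached to $m$ and disjoint from $Y$. Exchange the targets of the two
moves. Both intervals contain $m$, so we get two moves with the same total
effect, each having an endpoint outside $Y$. Lemma \ref{lem:moves}(ii) now gives
$M_{Y_n}[C_n]\subset U(\g_{Y_n})M_Y[C']$. Therefore
$M_Y[C']\not\subset\bT$.

By Proposition \ref{prop:diagonal}(iv), $\bL(\lambda+\epsilon_{C'})$ is a
constituent of $\bS$ and not of $\bT$. It is thus a constituent of $\bS/\bT$.
\end{proof}

\end{document}
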